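\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ul}{\underline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\begin{center}
{\bf\large Duality of Calogero--Sutherland wave functions\\[3pt]
and their Taylor series at the origin}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

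\begin{abstract}
We give a short proof that the Euler and the Mellin--Barnes integrals for the wave
functions of the hyperbolic Calogero--Sutherland system are equal, and that both
represent the Heckman--Opdam $\gl_n$ hypergeometric function. All couplings $g>0$ are
treated at once, without Baxter operators or asymptotic analysis. Dirichlet's formulas
turn the Euler integral into an integral over interlacing variables. The Taylor series of
the latter is determined by three elementary properties, and we verify them for the
Mellin--Barnes integral.
\end{abstract}

\tableofcontents

\section{Introduction}

The hyperbolic Calogero--Sutherland system describes $n$ particles with the Hamiltonian
\begin{equation}
\mathcal H=-\sum_{j=1}^n\partial_{x_j}^2
+\sum_{j\ne k}\frac{\pi^2g(g-1)}{\sh^2\pi(x_j-x_k)},\qquad g>0 .
\end{equation}
Its symmetric wave functions, divided by $\prod_{j<k}|2\sh\pi(x_j-x_k)|^g$, can be built in
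two ways by adding one particle at a time to the plane wave $e^{2\pi\imath\lambda_1x_1}$.
Throughout the paper
\[
m=n-1,\qquad x'=(x_1,\dots,x_{n-1}),\qquad \ul x=\textstyle\sum_i x_i,\qquad
\Gamma(a\pm b)=\Gamma(a+b)\Gamma(a-b).
\]
The first recursion, of Euler type, is due to M.~Halln\"as and S.~Ruijsenaars \cite{HR}:
\begin{equation}\label{E}
\Psi_\lambda(x)=\frac{(2\pi\Gamma(g))^{m}}{m!}\int_{\R^m}
e^{2\pi\imath\lambda_n(\ul x-\ul y)}\,
\frac{\prod_{j<k}|2\sh\pi(y_j-y_k)|^{2g}}
{\prod_{i=1}^n\prod_{j=1}^m(2\ch\pi(x_i-y_j))^{g}}\;\Psi_{\lambda'}(y)\,dy .
\end{equation}
The second, of Mellin--Barnes type, is due to S.~Kharchev and S.~Khoroshkin \cite{KK}:
\begin{equation}\label{MB}
\hat\Psi_\lambda(x)=\frac{(2\pi\Gamma(g))^{-m}}{m!}\int_{\R^m}
e^{2\pi\imath x_n(\ul\lambda-\ul\eta)}\,
\frac{\prod_{i=1}^n\prod_{j=1}^m\Gamma\bigl(\frac g2\pm\imath(\lambda_i-\eta_j)\bigr)}
{\prod_{j\ne k}\Gamma(\imath\eta_j-\imath\eta_k)\Gamma(g+\imath\eta_j-\imath\eta_k)}\;
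\hat\Psi_{\eta}(x')\,d\eta .
\end{equation}
Each of them unfolds into an integral over $\R^{n(n-1)/2}$.

N.~Belousov, L.~Cherepanov, S.~Derkachov and S.~Khoroshkin proved in \cite{BCDK}, working
with $g>1$, that for $x,\lambda\in\R^n$
\begin{equation}\label{main}
\Psi_\lambda(x)=\hat\Psi_\lambda(x).
\end{equation}
They also showed that the common value is $N_n(\imath\lambda)$ times the Heckman--Opdam
$\gl_n$ hypergeometric function, where
\begin{equation}\label{N}
N_n(s)=\prod_{k=1}^n\frac{\Gamma(g)}{\Gamma(kg)}\prod_{i\ne j}\Gamma(g+s_i-s_j).
\end{equation}
Their proof diagonalizes two families of Baxter operators. One family is obtained as a
limit of the relativistic theory of \cite{BDKK1,BDKK2}; it was also treated by M.~Halln\"as
\cite{H}. The other is handled by multiple residues and a hypergeometric identity. The two
families are then interchanged by means of uniform bounds on the wave function. Later,
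L.~Cherepanov and S.~Khoroshkin \cite{CK} used the results of \cite{BCDK} to compare these
integrals with the interlacing integral of A.~Borodin and V.~Gorin \cite{BG}, and the dual
Baxter operators were studied through Rains integrals in \cite{C}.

The purpose of this paper is to prove \eqref{main} directly, for all $g>0$. We compare both
sides with the interlacing integral $J_s$, whose elementary properties are collected in
Section~\ref{sec:J}. In Section~\ref{sec:E} one change of variables shows that
$\Psi=N_nJ$ and that $J_s$ is symmetric in $s$.

In Section~\ref{sec:G} we regard one step of \eqref{MB} as an averaging operation and apply it
to polynomials. Division with remainder in one variable shows that the result is polynomial in
the spectral parameters, and that at partitions it is a finite sum.

The main point is the uniqueness theorem of Section~\ref{sec:dual}: the Taylor series of $J_s$ is
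determined by two degree bounds and a shift relation. The Mellin--Barnes integral satisfies
them by Section~\ref{sec:G}, and \eqref{main} follows. In Section~\ref{sec:HO} the same theorem
identifies $J_s$ with the Heckman--Opdam function.

Besides textbook facts, the proof of \eqref{main} uses one outside result. This is
Gustafson's extension \eqref{gus} of the Barnes lemma, which supplies a normalizing constant.
No differential or difference equation for the wave functions enters the proof. The further
results of \cite{BCDK} on Baxter operators, asymptotics and Harish-Chandra series are neither
used nor reproved here.

Several ingredients are borrowed. The interlacing integral and its relation to Jack polynomials
and to the Heckman--Opdam function are known from \cite{OO,BG}; the coordinates used in it go back
to Dixon \cite{D} and Anderson \cite{A}. The exchange relation \eqref{exch} was found in
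\cite{CK} as a limit of the Dixon--Rains transformation. We derive it by the classical method of
Dirichlet averages \cite{Ca}. The reduction to one-variable difference relations in
Section~\ref{sec:G} is close in spirit to \cite{RS}. Finally, playing a degree bound against
vanishing at partitions is the idea behind interpolation polynomials \cite{KS}, their integral
representation \cite{Ok}, and the binomial formula of A.~Okounkov and G.~Olshanski \cite{OO}.
The proof of that formula is the closest precedent for Theorem~\ref{thm:unique}. What we add is
the observation that the shift relation removes the remaining freedom, and its application
to~\eqref{MB}.

\section{Interlacing integrals}\label{sec:J}

From now on we use the variables $z_i=e^{2\pi x_i}$ and $s_i=\imath\lambda_i$. For a tuple $z$ of
any length put
\[
[z]^a=\prod_i z_i^a,\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),
\]
with principal branches in the right half-plane $\Pi$, and write $[z]=[z]^1$. Adding a scalar to a
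tuple means adding it to every component. The origin $x=0$ becomes the point
$\one=(1,\dots,1)$. Partitions $\kappa=(\kappa_1\ge\dots\ge\kappa_n\ge0)$ may have zero parts,
$|\kappa|=\sum\kappa_i$, and
\[
\rho_n=\tfrac g2\,(n-1,\,n-3,\,\dots,\,1-n).
\]

Let $\E$ denote the average over the simplex $u_i>0$, $u_1+\dots+u_n=1$, with respect to the
probability measure $\Gamma(ng)\Gamma(g)^{-n}[u]^{g-1}du_1\cdots du_m$. Define
$w(u,z)=(w_1,\dots,w_m)$, up to order, by
\begin{equation}\label{w}
\sum_{i=1}^n\frac{u_i}{\zeta+z_i}=\frac{\prod_{j=1}^m(\zeta+w_j)}{\prod_{i=1}^n(\zeta+z_i)} .
\end{equation}
For a symmetric function $f$ of $m$ variables set $(D_nf)(z)=\E f(w(u,z))$. This function is
symmetric in $z$. Three facts are visible from \eqref{w}.
\begin{itemize}
\item[(a)] The $w_j$ lie in the convex hull of the $z_i$. Indeed, for $w$ outside the hull all the
numbers $1/(z_i-w)$ lie in one open half-plane.
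\item[(b)] $w(u,az+b)=a\,w(u,z)+b$.
\item[(c)] The elementary symmetric polynomials satisfy
$e_k(w)=\sum_iu_i\,e_k(z_1,\dots,\widehat{z_i},\dots,z_n)$.
\end{itemize}
By (c), $D_n$ maps homogeneous symmetric polynomials to homogeneous symmetric polynomials of
the same degree. It also preserves the lexicographically leading monomial, because the leading
term of $e_k(w)$ is $(u_{k+1}+\dots+u_n)z_1\cdots z_k$, with a positive coefficient. A symmetric
holomorphic function is a holomorphic function of the $e_k$. So, by (a) and (c), $D_n$ maps
symmetric holomorphic functions on $\Pi^m$ to such functions on $\Pi^n$.

Define
\begin{equation}\label{J}
I_n(\tau)f=[z]^{\tau+mg/2}\,D_n\bigl([w]^{-\tau-ng/2}f\bigr),\qquad
J_s=I_n(s_n)J_{s'},
\end{equation}
starting from $J_{s_1}=I_1(s_1)1=z_1^{s_1}$.

\begin{lemma}\label{lem:J}
The function $J_s(z)$ is holomorphic on $\C^n\times\Pi^n$, symmetric in $z$, and has the following
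properties.
\begin{itemize}
\item[\rm(i)] $J_s(\one)=1$, \ $J_{s+a}(z)=[z]^aJ_s(z)$, \ and $J_s(cz)=c^{\ul s}J_s(z)$ for $c>0$.
\item[\rm(ii)] Every Taylor coefficient of order $d$ at $z=\one$ is a polynomial in $s$ of degree
at most $d$.
\item[\rm(iii)] For a partition $\kappa$, the function $P_\kappa=J_{\kappa+\rho_n}$ is a homogeneous
polynomial with leading monomial $z_1^{\kappa_1}\cdots z_n^{\kappa_n}$.
\item[\rm(iv)] Let $0<\theta<\pi/2$. For $s\in\imath\R^n$ and $z$ in a compact subset of the sector
$|\arg z_i|<\theta$ we have $|J_s(z)|\le C\exp(2n\theta\sum_i|s_i|)$, with $C$ independent of $s$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. Holomorphy and (i) are immediate from \eqref{J}. The property in (ii)
holds for the two power factors in \eqref{J} and is stable under products. It is stable under
$D_n$ too: by (a), $D_n$ acts on Taylor series at $\one$ term by term, and by (b) it sends a
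polynomial homogeneous in $w-1$ to one homogeneous of the same degree in $z-1$. For (iii), note that
\eqref{J} and (i) give $P_\kappa=[z]^{\kappa_n}D_nP_{\kappa'-\kappa_n}$. For (iv), the variables
$w_j$ stay in a compact subset of the sector by (a), so the product of the two power factors is at
most $Ce^{(2n-1)\theta|s_n|}$ in modulus.
\end{proof}

We shall need the following change of variables \cite{D,A}.

\begin{lemma}\label{lem:jac}
Fix real $v_1<\dots<v_m$. The relation
\[
\prod_{j=1}^m\frac{\zeta+w_j}{\zeta+v_j}=1+\sum_{k=1}^m\frac{\xi_k}{\zeta+v_k}
\]
is a bijection between the region $v_1<w_1<v_2<\dots<v_m<w_m$ and the region $\xi\in\R_+^m$, and
\[
\xi_k=\frac{\prod_j(w_j-v_k)}{\prod_{l\ne k}(v_l-v_k)},\qquad
d\xi=\frac{\Delta(w)}{\Delta(v)}\,dw .
\]
\end{lemma}

\begin{proof}
Taking residues gives $\xi_k$, which is positive in the stated region. Conversely, for positive
$\xi$ the function $1+\sum_k\xi_k/(v_k-w)$ changes sign between consecutive poles and to the right
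of $v_m$. Since $\partial\xi_k/\partial w_j=\xi_k/(w_j-v_k)$, the Jacobian is a Cauchy determinant.
\end{proof}

For $z_1<\dots<z_n$ apply the lemma with $v=z'$ and $\xi_i=(z_n-z_i)u_i$. This gives
$du_1\cdots du_m=\Delta(w)\Delta(z)^{-1}dw$, while the residues of \eqref{w} give
$[u]=\Delta(z)^{-2}\prod_{i,j}|z_i-w_j|$. We obtain the Dixon--Anderson formula
\begin{equation}\label{DA}
(D_nf)(z)=\frac{\Gamma(ng)}{\Gamma(g)^n}\,\Delta(z)^{1-2g}\!\!\!
\int\limits_{z_1<w_1<\dots<w_m<z_n}\!\!\!\Delta(w)\prod_{i,j}|z_i-w_j|^{g-1}f(w)\,dw .
\end{equation}

\section{Euler integral}\label{sec:E}

In the variables $z_i=e^{2\pi x_i}$, $w_j=e^{2\pi y_j}$ the recursion \eqref{E} reads
$\Psi_\lambda=\Lambda_n(s_n)\Psi_{\lambda'}$, where $\Lambda_1(\sigma)1=z_1^\sigma$ and, for symmetric $f$,
\begin{equation}\label{Lam}
(\Lambda_n(\sigma)f)(z)=\Gamma(g)^m\,[z]^{\sigma+mg/2}\!\!\int\limits_{0<w_1<\dots<w_m}\!\!
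\frac{\Delta(w)^{2g}\,[w]^{-\sigma-1+(4-n)g/2}}{\prod_{i,j}(z_i+w_j)^g}\,f(w)\,dw .
\end{equation}
We use two forms of Dirichlet's integral, see e.g.\ \cite{AAR,Ca}. For positive $A_i$ and $c_k$,
\begin{gather}
\prod_{i=1}^nA_i^{-g}=\E\Bigl(\sum_iu_iA_i\Bigr)^{-ng},\label{dir1}\\
\int_{\R_+^m}\frac{\prod_k\xi_k^{a_k-1}\,d\xi}{(1+\sum_kc_k\xi_k)^{ng}}
=\frac{\Gamma(ng-\ul a)}{\Gamma(ng)}\prod_k\Gamma(a_k)\,c_k^{-a_k},
\qquad \Re a_k>0,\quad \Re\ul a<ng .\label{dir2}
\end{gather}

\begin{proposition}\label{prop:E}
For $\sigma,s_1,\dots,s_m\in\imath\R$ and $z\in\R_+^n$ we have
\begin{equation}\label{LJ}
\Lambda_n(\sigma)J_{s_1,\dots,s_m}
=\frac{\Gamma(g)}{\Gamma(ng)}\prod_{j=1}^m\Gamma\bigl(g\pm(s_j-\sigma)\bigr)\;J_{\sigma,s_1,\dots,s_m},
\end{equation}
and the integral converges absolutely.
\end{proposition}

\begin{proof}
The case $n=1$ is trivial. For $n\ge2$ put
\[
\tau=s_m,\qquad f=J_{s_1,\dots,s_{m-1}},\qquad a=g+\tau-\sigma,\qquad b=g+\sigma-\tau,
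\]
where $f=1$ if $m=1$. By \eqref{J} and induction, it suffices to prove the exchange relation
\begin{equation}\label{exch}
\Lambda_n(\sigma)I_m(\tau)f=\frac{\Gamma(mg)\Gamma(a)\Gamma(b)}{\Gamma(ng)}\;I_n(\tau)\Lambda_m(\sigma)f .
\end{equation}
Write $I_m(\tau)f$ by \eqref{DA}, with integration variables $v=(v_1,\dots,v_{m-1})$. The left
side of \eqref{exch} becomes
\begin{equation}\label{lhs}
\Gamma(mg)\,[z]^{\sigma+mg/2}\int_{0<v_1<\dots<v_{m-1}}\Delta(v)\,[v]^{-\tau-mg/2}f(v)\,T(v,z)\,dv,
\end{equation}
where
\[
T(v,z)=\int_{0<w_1<v_1<\dots<v_{m-1}<w_m}\Delta(w)\,[w]^{a-1}\,
\frac{\prod_{j,k}|w_j-v_k|^{g-1}}{\prod_{i,j}(z_i+w_j)^{g}}\,dw .
\]
Apply Lemma~\ref{lem:jac} with the $m$ nodes $v_0=0,v_1,\dots,v_{m-1}$, and put
$R(\zeta)=1+\sum_{k=0}^{m-1}\xi_k/(\zeta+v_k)$. The symbols $[v]$, $\Delta(v)$ and all products
over $k$ below omit the index $0$. Then
\[
\xi_0=\frac{[w]}{[v]},\qquad
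\prod_k\xi_k=\frac{\prod_{j,k}|w_j-v_k|}{[v]\,\Delta(v)^2},\qquad
d\xi=\frac{\Delta(w)\,dw}{[v]\,\Delta(v)},
\]
and $\prod_j(z_i+w_j)=z_iR(z_i)\prod_k(z_i+v_k)$. Therefore
\[
T(v,z)=\frac{[v]^{a+g-1}\Delta(v)^{2g-1}}{[z]^g\prod_{i,k}(z_i+v_k)^g}
\int_{\R_+^m}\xi_0^{a-1}\prod_k\xi_k^{g-1}\prod_{i=1}^nR(z_i)^{-g}\,d\xi .
\]
By \eqref{dir1}, the last product equals $\E\,(1+\sum_{k=0}^{m-1}c_k\xi_k)^{-ng}$ with
$c_k=\sum_iu_i/(z_i+v_k)$. Put $y=w(u,z)$. Then \eqref{w} factorizes these coefficients:
\[
c_0=\frac{[y]}{[z]},\qquad c_k=\frac{\prod_j(y_j+v_k)}{\prod_i(z_i+v_k)} .
\]
Now integrate over $\xi$ by \eqref{dir2}. Since $ng-a-(m-1)g=b$, we get
\[
T(v,z)=\frac{\Gamma(a)\Gamma(b)\Gamma(g)^{m-1}}{\Gamma(ng)}\,
[v]^{a+g-1}\Delta(v)^{2g-1}[z]^{a-g}\;\E\,\frac{[y]^{-a}}{\prod_{j,k}(y_j+v_k)^{g}} .
\]
Insert this in \eqref{lhs}. The resulting powers are
\[
[z]^{\tau+mg/2},\qquad [y]^{-\tau-ng/2}\,[y]^{\sigma+(m-1)g/2},\qquad
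\Delta(v)^{2g}\,[v]^{-\sigma-1+(4-m)g/2},
\]
exactly those on the right side of \eqref{exch}.

It remains to justify the changes of order of integration. Taking absolute values of all integrands
amounts to setting $\sigma=\tau=0$ and replacing $f$ by $|f|\le J_{0,\dots,0}$. In that case the
calculation is valid by Tonelli's theorem, and its result is finite by the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:E}
The function $J_s$ is symmetric in $s$, and $\Psi_\lambda(x)=N_n(s)J_s(z)$ for $x,\lambda\in\R^n$.
\end{corollary}

\begin{proof}
By holomorphy it is enough to check the symmetry for imaginary $s$ and positive $z$. For $n=2$ the
substitution $w\mapsto z_1z_2/w$ shows that the left side of \eqref{LJ} is symmetric in $\sigma$ and $s_1$.
Let $n\ge3$ and assume the symmetry for $n-1$. Then $J_s$ is symmetric in its first $n-1$
indices by \eqref{J}, and in its last $n-1$ indices by \eqref{LJ}. These permutations generate
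$S_n$. The formula for $\Psi_\lambda$ now follows from \eqref{LJ} by induction.
\end{proof}

\section{Mellin--Barnes average}\label{sec:G}

\subsection{Statements}

Let $n\ge2$. Gustafson's integral \cite[Theorem 5.1]{G} states that for $\Re\alpha_i>0>\Re\beta_i$
\begin{equation}\label{gus}
\int_{\imath\R^m}\frac{\prod_{j=1}^mW(\gamma_j)}{\prod_{j\ne k}\Gamma(\gamma_j-\gamma_k)}\,
\frac{d\gamma}{(2\pi\imath)^m}
=\frac{m!\,\prod_{i,l=1}^n\Gamma(\alpha_i-\beta_l)}{\Gamma(\ul\alpha-\ul\beta)},
\end{equation}
where $W(\zeta)=\prod_{i=1}^n\Gamma(\alpha_i-\zeta)\Gamma(\zeta-\beta_i)$. We always take
\[
\alpha_i=s_i+\tfrac g2,\qquad \beta_i=s_i-\tfrac g2,
\]
and denote the right side of \eqref{gus} by $Z(s)$. For $s\in\imath\R^n$ define
\begin{equation}\label{avg}
\langle f\rangle_s=\frac1{Z(s)}\int_{\imath\R^m}
\frac{\prod_jW(\gamma_j)}{\prod_{j\ne k}\Gamma(\gamma_j-\gamma_k)}\,f(\gamma)\,
\frac{d\gamma}{(2\pi\imath)^m},\qquad\text{so that}\quad\langle1\rangle_s=1 .
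\end{equation}
By the reflection formula,
\begin{equation}\label{refl}
\prod_{j\ne k}\frac1{\Gamma(\gamma_j-\gamma_k)}=\mathrm{const}\cdot\Delta(\gamma)\,\Theta(\gamma),
\qquad \Theta(\gamma)=\prod_{j<k}\sin\pi(\gamma_k-\gamma_j).
\end{equation}
By Stirling's formula, $W(\zeta)$ decays in vertical strips as $e^{-\pi n|\Im\zeta|}$ times a power of
$|\Im\zeta|$, whereas $|\Theta(\gamma)|\le e^{\pi(n-2)\sum_j|\Im\gamma_j|}$. In particular,
\begin{equation}\label{decay}
\text{the density in \eqref{avg} is at most }\ C(s)\,e^{-\pi\sum_j|\gamma_j|}.
\end{equation}

\begin{proposition}\label{prop:G}
Let $p(\gamma)$ be a symmetric polynomial in $m$ variables. Then $\langle p\rangle_s$ is a symmetric
polynomial in $s$ of degree at most $\deg p$. Extended to all $s\in\C^n$, it satisfies
\begin{align}
\langle p(\gamma)\rangle_{s+1}&=\langle p(\gamma+1)\rangle_s,\label{shift}\\
\langle p\rangle_{\kappa+\rho_n}&=\sum_\nu c_{\kappa\nu}\,p(\nu+\rho_m).\label{finite}
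\end{align}
Here $\kappa$ is any partition, the sum runs over the partitions $\nu$ with
$\kappa_1\ge\nu_1\ge\kappa_2\ge\dots\ge\nu_m\ge\kappa_n$, and the numbers $c_{\kappa\nu}$ do not
depend on $p$.
\end{proposition}

\subsection{Proofs}

Put $A(\zeta)=\prod_i(\zeta-\alpha_i)$ and $B(\zeta)=\prod_i(\zeta-\beta_i)=A(\zeta+g)$. Consider the
operator
\[
(\delta q)(\zeta)=B(\zeta)\,q(\zeta+1)-A(\zeta)\,q(\zeta)
\]
on polynomials, and let $\delta_j$ be its action in the variable $\gamma_j$. For a given $s\in\C^n$,
call a linear functional on $\C[\gamma_1,\dots,\gamma_m]$ \emph{closed} if it vanishes on the images
of all $\delta_j$. We first compute all closed functionals on $p\Delta$, and then exhibit two of them.

\medskip\noindent{\bf 1. Division with remainder.}
The polynomial
\[
\delta\zeta^d=B(\zeta)\bigl((\zeta+1)^d-\zeta^d\bigr)+\bigl(A(\zeta+g)-A(\zeta)\bigr)\zeta^d
\]
is symmetric in $s$ and has total degree $d+m$ in $(\zeta,s)$. Its leading term in $\zeta$ is
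$(d+ng)\zeta^{d+m}$, and $d+ng\ne0$. By induction on $k$, the power $\zeta^k$ is therefore congruent
modulo the image of $\delta$ to a polynomial $r_k(\zeta;s)$ which is symmetric in $s$, has degree less
than $m$ in $\zeta$, and has total degree at most $k$.

In every monomial of $p(\gamma)\Delta(\gamma)$ replace each factor $\gamma_j^k$ by $r_k(\gamma_j;s)$.
This does not change the value of a closed functional. The result is antisymmetric in $\gamma$ and has
degree less than $m$ in each $\gamma_j$, so it equals $\tilde p(s)\Delta(\gamma)$. The polynomial
$\tilde p$ is symmetric, $\deg\tilde p\le\deg p$, and
\begin{equation}\label{closed}
L(p\Delta)=\tilde p(s)\,L(\Delta)\qquad\text{for every closed }L .
\end{equation}

\medskip\noindent{\bf 2. The integral.}
For $s\in\imath\R^n$ let
$L(q)=\int_{\imath\R^m}q(\gamma)\,\Theta(\gamma)\prod_jW(\gamma_j)\,d\gamma$. The function
\[
A(\zeta)W(\zeta)=(-1)^n\prod_i\Gamma(\alpha_i+1-\zeta)\,\Gamma(\zeta-\beta_i)
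\]
has no poles in the strip $0\le\Re\zeta\le1$, and its value at $\zeta+1$ is $(-1)^nB(\zeta)W(\zeta)$.
The shift $\gamma_j\mapsto\gamma_j+1$ multiplies $\Theta$ by the same sign $(-1)^{m-1}=(-1)^n$. Move
the $\gamma_j$-contour in $L\bigl(A(\gamma_j)q\bigr)$ by $1$ to the right, which the decay of
$\Theta\prod W$ permits. We get $L(\delta_jq)=0$, so $L$ is closed.

By \eqref{avg}, \eqref{refl} and \eqref{closed},
\[
\langle p\rangle_s=L(p\Delta)/L(\Delta)=\tilde p(s),
\]
which is the first claim of the proposition. For imaginary $a$, a translation of the integration
variables gives $\langle p(\gamma)\rangle_{s+a}=\langle p(\gamma+a)\rangle_s$. Both sides are
polynomial in $(s,a)$, and \eqref{shift} follows.

\medskip\noindent{\bf 3. The finite sum.}
Let $s=\kappa+\rho_n$. For $1\le j\le m$ we have $\beta_j=\kappa_j+(\rho_m)_j$ and
$\alpha_{j+1}=\kappa_{j+1}+(\rho_m)_j$. Hence
\[
\beta_n<\alpha_n\le\beta_{n-1}<\alpha_{n-1}\le\dots\le\beta_1<\alpha_1 ,
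\]
and $\beta_j-\alpha_{j+1}$ is an integer. On the set $X_j=\{\alpha_{j+1},\alpha_{j+1}+1,\dots,\beta_j\}$
define weights by
\[
h(\alpha_{j+1})=1,\qquad h(\zeta+1)A(\zeta+1)=h(\zeta)B(\zeta)\quad\text{for }\zeta,\zeta+1\in X_j .
\]
They are well defined and positive, because both $A(\zeta+1)$ and $B(\zeta)$ have sign $(-1)^j$. Since
$A(\alpha_{j+1})=B(\beta_j)=0$, the sum $\sum_{\zeta\in X_j}h(\zeta)(\delta q)(\zeta)$ telescopes to
zero. Thus the functional
\[
L(q)=\sum_{\gamma\in X_1\times\dots\times X_m}h(\gamma_1)\cdots h(\gamma_m)\,q(\gamma)
\]
is closed. The points of summation are the $\nu+\rho_m$ of \eqref{finite}. They all satisfy
$\gamma_1>\dots>\gamma_m$, so $L(\Delta)\ne0$, and \eqref{closed} gives \eqref{finite}.\hfill$\Box$

\section{Uniqueness and duality}\label{sec:dual}

\subsection{Uniqueness}

Put $t_i=z_i-1$.

\begin{theorem}\label{thm:unique}
Let $1\le r\le n$, and let $G_s$, $s\in\C^n$, be formal power series in $t_1,\dots,t_r$ such that
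\begin{itemize}
\item[\rm(A)] the constant term is $1$, and every coefficient of order $d$ is a symmetric polynomial in
$s$ of degree at most $d$;
\item[\rm(B)] for every partition $\kappa$, the series $G_{\kappa+\rho_n}$ is a polynomial of degree at
most $|\kappa|$;
\item[\rm(C)] $G_{s+1}=z_1\cdots z_r\,G_s$.
\end{itemize}
Then $G_s$ is the Taylor series of $J_s(z_1,\dots,z_r,1,\dots,1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:J}(iii), the $P_\kappa$ with $|\kappa|\le d$ form a basis of the symmetric polynomials
in $z_1,\dots,z_n$ of degree at most $d$. Define a linear map $U$ from symmetric polynomials to
$\C[t_1,\dots,t_r]$ by
\[
UP_\kappa=G_{\kappa+\rho_n}.
\]
By (B), $U$ does not raise the degree.

We claim that $U$ does not lower the order of vanishing at $t=0$. Expand
$J_s=\sum_\nu\varphi_\nu(s)M_\nu(t)$ in monomial symmetric polynomials, and fix $d$. By
Lemma~\ref{lem:J}(ii) and Corollary~\ref{cor:E}, the $\varphi_\nu$ with $|\nu|<d$ belong to the space
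$V_d$ of symmetric polynomials in $s$ of degree less than $d$. They are linearly independent, because
$\bigl(\varphi_\nu(\kappa+\rho_n)\bigr)_{|\kappa|,|\nu|<d}$ is the transition matrix between two bases.
Their number is $\dim V_d$, so they span $V_d$. Now suppose that
$f=\sum_\kappa a_\kappa P_\kappa$ vanishes to order at least $d$. Then
\[
\sum_\kappa a_\kappa\,\varphi(\kappa+\rho_n)=0
\]
for $\varphi=\varphi_\nu$, $|\nu|<d$, and hence for all $\varphi\in V_d$. By (A), this applies to every
coefficient of $G_s$ of order less than $d$. So $Uf$ vanishes to order at least $d$, as claimed.

Thus $U$ preserves the grading by degree in $t$. By (C) and the equality $[z]P_\kappa=P_{\kappa+1}$,
\[
U\Bigl(\,\prod_{i=1}^n(1+t_i)\cdot f\Bigr)=\prod_{i=1}^r(1+t_i)\cdot Uf .
\]
Take $f$ homogeneous in $t$ and separate the degrees. We obtain
\[
U\bigl(e_k(t)\,f\bigr)=e_k(t_1,\dots,t_r,0,\dots,0)\;Uf,\qquad k=1,\dots,n .
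\]
The $e_k(t)$ generate the algebra of symmetric polynomials, and $U1=G_{\rho_n}=1$ by (A) and (B).
Therefore $U$ is the restriction to $t_{r+1}=\dots=t_n=0$. This proves the theorem at the points
$s=\kappa+\rho_n$. These points are Zariski dense in $\C^n$, and the coefficients of both series are
polynomial in $s$.
\end{proof}

\subsection{Duality}

\begin{proposition}\label{prop:MB}
For $n\ge2$, $s\in\imath\R^n$ and $z\in\R_+^n$ we have
\begin{equation}\label{branch}
J_s(z)=\bigl\langle\,z_n^{\,\ul s-\ul\gamma}\,J_\gamma(z')\,\bigr\rangle_s .
\end{equation}
\end{proposition}

\begin{proof}
By the homogeneity in Lemma~\ref{lem:J}(i), we may assume that $z_n=1$. By Lemma~\ref{lem:J}(iv) and
\eqref{decay}, the integral $\langle J_\gamma(z')\rangle_s$ converges absolutely and locally uniformly in
the sector $|\arg z_j|<1/n$. So it is holomorphic there, and its Taylor series $G_s$ at $\one$ is
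obtained by averaging the Taylor coefficients of $J_\gamma(z')$. Those of order $d$ are symmetric
polynomials in $\gamma$ of degree at most $d$. Hence Proposition~\ref{prop:G} extends $G_s$ to all
$s\in\C^n$ and gives (A). Formula \eqref{finite} gives
\[
G_{\kappa+\rho_n}=\sum_\nu c_{\kappa\nu}P_\nu(z'),\qquad|\nu|\le|\kappa|,
\]
whence (B). Formula \eqref{shift} and $J_{\gamma+1}(z')=[z']J_\gamma(z')$ give (C). By
Theorem~\ref{thm:unique} with $r=m$, the two sides of \eqref{branch} have the same Taylor series. So
they agree in the whole sector.
\end{proof}

\begin{theorem}\label{thm:main}
For $g>0$ and $x,\lambda\in\R^n$, the $n(n-1)/2$-fold integrals defined by \eqref{E} and \eqref{MB}
converge absolutely, and
\[
\Psi_\lambda(x)=\hat\Psi_\lambda(x)=N_n(\imath\lambda)\,J_{\imath\lambda}(e^{2\pi x_1},\dots,e^{2\pi x_n}).
\]
\end{theorem}

\begin{proof}
The formula for $\Psi_\lambda$ is Corollary~\ref{cor:E}. For $\hat\Psi_\lambda$ we use induction, the case
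$n=1$ being trivial. Put $\gamma=\imath\eta$ and substitute
$\hat\Psi_\eta(x')=N_m(\gamma)J_\gamma(z')$ in \eqref{MB}. The factors $\Gamma(g+\gamma_j-\gamma_k)$
cancel, and we are left with
\[
\hat\Psi_\lambda(x)=\frac{Z(s)}{m!\,\Gamma(g)^m}\prod_{k=1}^m\frac{\Gamma(g)}{\Gamma(kg)}\cdot
\bigl\langle z_n^{\,\ul s-\ul\gamma}J_\gamma(z')\bigr\rangle_s .
\]
Since $Z(s)=m!\,\Gamma(g)^n\,\Gamma(ng)^{-1}\prod_{i\ne j}\Gamma(g+s_i-s_j)$, the prefactor is $N_n(s)$.
The average is $J_s(z)$ by Proposition~\ref{prop:MB}.

Finally, the modulus of the unfolded Euler integrand is its value at $\lambda=0$. The modulus of the
unfolded Mellin--Barnes integrand is its value at $x=0$, because its gamma factors come in complex
conjugate pairs. The iterated integrals have just been shown to be finite in these cases, so Tonelli's
theorem gives absolute convergence.
\end{proof}

Since $J_s(\one)=1$, the theorem includes the evaluation $\Psi_\lambda(0)=N_n(\imath\lambda)$. At
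$s=\kappa+\rho_n$ and $z_n=1$, the identity of Taylor series proved above becomes a finite sum. It is the
branching rule for Jack polynomials \cite[Chapter~VI]{M}, which was not used in the proof.

\section{Heckman--Opdam hypergeometric function}\label{sec:HO}

We recall the definition in terms of the Cherednik operators
\[
Y_i=z_i\partial_{z_i}+g\sum_{j\ne i}\frac{z_{\max(i,j)}}{z_i-z_j}\,(1-K_{ij})+\frac g2\,(n+1-2i),
\]
where $K_{ij}$ interchanges $z_i$ and $z_j$. The $Y_i$ commute. For symmetric polynomials $p$, the
operators $p(Y)$ act on symmetric functions as the reduced Calogero--Sutherland Hamiltonians. For $g>0$
and every $s\in\C^n$ there is a unique symmetric function $F_s(z)$, holomorphic near $\one$, such that
\begin{equation}\label{HOdef}
F_s(\one)=1,\qquad p(Y)F_s=p(s)F_s\quad\text{for all symmetric }p .
\end{equation}
This is the Heckman--Opdam function \cite{HO,O}. It extends analytically to $\R_+^n$, and
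$F_{\kappa+\rho_n}$ is the normalized Jack polynomial, which is homogeneous of degree $|\kappa|$.

\begin{theorem}\label{thm:HO}
We have $F_s=J_s$ on $\R^n_+$. Consequently, for $g>0$ and $x,\lambda\in\R^n$,
\[
F_{\imath\lambda}(e^{2\pi x_1},\dots,e^{2\pi x_n})
=\frac{\Psi_\lambda(x)}{N_n(\imath\lambda)}=\frac{\hat\Psi_\lambda(x)}{N_n(\imath\lambda)} .
\]
\end{theorem}

The first statement is known \cite{OO,BG}, and the proportionality of $\Psi_\lambda$ and
$F_{\imath\lambda}$ goes back to \cite[Section~7]{HR}. Theorem~\ref{thm:unique} yields a short proof.

\begin{proof}
We check (A)--(C) for the Taylor series of $F_s$, with $r=n$. Property (B) was recalled above.
Property (C) follows from $Y_i\circ[z]=[z]\circ(Y_i+1)$ and the uniqueness in \eqref{HOdef}.

For (A) we argue as in \cite[Section~3]{OO}. Each $Y_i$ lowers the order of vanishing at $\one$ by at
most one. So for a symmetric polynomial $p$ of degree at most $d$, the functional
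$f\mapsto(p(Y)f)(\one)$ on symmetric germs depends only on the Taylor polynomial of $f$ of degree $d$.
Its value on $F_s$ is $p(s)$, so distinct $p$ give distinct functionals. By a dimension count, every linear
functional on symmetric Taylor polynomials of degree $d$ arises in this way. In particular, each Taylor
coefficient of $F_s$ of order $d$ equals $p(s)$ for some such $p$.

Thus $F_s=J_s$ near $\one$, and on $\R_+^n$ by analyticity. It remains to apply
Theorem~\ref{thm:main}.
\end{proof}

\end{document}
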